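\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\one{{\bf 1}}
\def\En{{\cal E}}
\def\Ad{{\cal A}}
\def\cp{{\rm Cap}}
\def\Cox{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf AN EXACT RECURRENCE TEST FOR\\[1ex]
RANDOM WALKS IN VARYING DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{center}{\bf Abstract}\end{center}
A random walk in varying dimension takes $D$-dimensional steps at
prescribed times and $d$-dimensional steps at all other times. We give a
necessary and sufficient condition for its recurrence, without the
monotonicity and independence hypotheses of Benjamini, Pemantle and Peres.
It comes from a test, involving only covariance matrices, that also decides
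recurrence for arbitrary sums of independent, centered, uniformly bounded
random vectors. In the plane we determine how dense the two-dimensional
steps must be in order to force recurrence.

\section{Introduction}

By P\'olya's theorem, a simple random walk needs a third dimension in order
to escape. Benjamini, Pemantle and Peres (1996) studied how seldom that
dimension may be used. Their walk $\{S_k\}$ takes a three-dimensional step,
with mean zero and finite variance, at prescribed times $a_1<a_2<\cdots$,
and takes the planar projection of such a step at every other time. Put
$$\phi_2(n)=\frac{\log(a_{n+1}/a_n)}{\log a_{n+1}} .$$
Assuming that the coordinates of a step are independent, they proved that
the walk is transient if $\sum n^{-1/2}\phi_2(n)$ converges, and recurrent
if this series diverges and $\phi_2$ is nonincreasing. They also showed that
monotonicity can be relaxed but not dropped. This leaves irregular sequences
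$\{a_n\}$ undecided, and the independence assumption excludes even the
nearest-neighbor step distribution.

We remove both restrictions. Apart from a correction for periodicity,
Theorem~\ref{main} says that the walk is recurrent {\em if and only if}
$\sum w_n=\infty$, where
$$w_n=\phi_2(n)\Big[\frac1{\sqrt n}-\sum_{n/2<i<n}\frac{w_i}{\sqrt{n-i}}
\Big]_+ .$$
Thus each term of the old series is discounted for the returns already
counted by earlier terms. No series of the form $\sum f(n,\phi_2(n))$ can
serve as an exact test (Proposition~\ref{limits}). There is, however, a
simple sufficient condition that needs no regularity: in the aperiodic case
the walk is recurrent whenever $\sum\min\{n^{-1/2}\phi_2(n),n^{-1}\}=\infty$.

Theorem~\ref{main} treats the other pairs of dimensions as well. It is
derived from Theorem~\ref{general}, in which every step may have its own
distribution and the covariances may degenerate in arbitrary directions.
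In Section~4 we show that an aperiodic walk mixing one- and two-dimensional
steps is recurrent whenever $a_n=O(n(\log\log n)^2)$, and that the exponent
$2$ cannot be raised.

The closest general results are the Wiener test of Lamperti (1963) and the
Martin capacity estimate of Benjamini, Pemantle and Peres (1995). The latter
characterizes recurrence by a variational problem built from the transition
probabilities, and we use its argument in Lemma~\ref{hit}. What is added here
is the replacement of transition probabilities by covariance determinants,
the evaluation of the capacity by a series, and the reduction of that series
to the sequence $\{a_n\}$. For non-identically distributed steps, Mineka
(1972) gave sufficient conditions for recurrence on the line, Beck (2017) did
so for genuinely two-dimensional steps in the plane, and Dolgopyat (2016)
proved a local limit theorem. Step distributions chosen at random, or
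according to the past of the walk, were considered by Scott (1990) and by
Peres, Popov and Sousi (2013) respectively.

\section{Statement of results}

\noindent{\bf Definition:} Let $d<D$, and let $F_D$ be any distribution on
$\Z^D$ with mean zero and finite, nonsingular covariance matrix. Let $F_d$ be
obtained from $F_D$ by setting the last $D-d$ coordinates to zero. A
{\em schedule} is a strictly increasing sequence $\{a_n\}$ of positive
integers that omits infinitely many positive integers. The
$\Z^d$ {\em in} $\Z^D$ {\em walk} starts at $S_0=0$ and has independent
increments, the $k$th having law $F_D$ if $k\in\{a_n\}$ and law $F_d$
otherwise. It is {\em recurrent} if almost surely $S_k=0$ infinitely often,
and {\em transient} if almost surely this happens finitely often.
\medskip

For $d\ge3$ the first $d$ coordinates are already transient, so we take
$d\in\{1,2\}$. Define $\phi_2$ as above, and put
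$$\phi_1(n)=\sqrt{\frac{a_{n+1}-a_n}{a_{n+1}}},\qquad \beta=\frac{D-d}2 .$$
The {\em period} of a step distribution is the least $p\ge1$ such that a sum
of $p$ steps lies in the group generated by the differences of possible
steps. Let $p$ and $q$ be the periods of the projections of $F_D$ to its
first $d$ and last $D-d$ coordinates. Call $n$ {\em admissible} if $q$
divides $n$ and $[a_n,a_{n+1})$ contains a multiple of $p$, and write $\Ad$
for the set of admissible $n$. When $p=q=1$, as for nearest-neighbor steps,
every $n$ is admissible.

\begin{thm}\label{main}
Consider a $\Z^d$ in $\Z^D$ walk with any schedule. Set $w_n=0$ for
$n\notin\Ad$, and for $n\in\Ad$ define recursively
\begin{align}
w_n&=\phi_2(n)\Big[\frac1{n^\beta}-\sum_{n/2<i<n}\frac{w_i}{(n-i)^\beta}
  \Big]_+ &&\mbox{if }d=2,\label{w2}\\
w_n&=\phi_1(n)\Big[\frac1{n^\beta}-\sideset{}{^*}\sum_{i<n}
  \frac{w_i}{(n-i)^\beta}\sqrt{\frac{a_{n+1}}{a_{n+1}-a_i}}\,\Big]_+
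  &&\mbox{if }d=1,\label{w1}
\end{align}
where the starred sum is over those $i$ with $i>n/2$ or $a_i>a_{n+1}/2$.
The walk is recurrent if $\sum w_n=\infty$ and transient if
$\sum w_n<\infty$.
\end{thm}

\begin{cor}\label{explicit}
Let $\ell(n)=\sqrt n$ if $(d,D)=(2,3)$, and let $\ell(n)=\log(n+1)$ if
$(d,D)$ is $(2,4)$ or $(1,3)$. For any schedule:
\begin{quote}
$(i)$ If $\sum_n n^{-\beta}\phi_d(n)<\infty$, the walk is transient.

$(ii)$ If $\sum_{n\in\Ad}n^{-\beta}\min\{\phi_d(n),1/\ell(n)\}=\infty$, the
walk is recurrent.
\end{quote}
\end{cor}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The corollary contains Theorems 2.4--2.6 of Benjamini, Pemantle and
Peres (1996). Indeed, suppose $\phi_d$ is nonincreasing and the series in
$(i)$ diverges, and first extend the sum in $(ii)$ to all $n$. Cauchy
condensation, applied once if $\beta=1/2$ and twice if $\beta=1$, turns the
two series into $\sum c_j$ and $\sum\min\{c_j,1\}$, up to constants. So the
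second diverges too, and by monotonicity it diverges along the multiples of
$q$. The inadmissible multiples have $a_{n+1}-a_n<p$, hence
$\phi_d(n)=O(n^{-d/2})$, and contribute a finite amount.
\item If $\phi_d(n)=O(1/\ell(n))$, recurrence is equivalent to
$\sum_{n\in\Ad}n^{-\beta}\phi_d(n)=\infty$, however irregular the schedule.
\end{enumerate}

The next proposition shows that for $\Z^2$ in $\Z^3$ the range in the second
remark is optimal, and that changing the summand cannot repair the test.

\begin{pr}\label{limits}
Let $(d,D)=(2,3)$, and fix $F_3$ with $q=1$.
\begin{quote}
$(i)$ If $h(n)\to\infty$, there is a transient schedule such that
$\sum n^{-1/2}\phi_2(n)=\infty$ and $\phi_2(n)\le h(n)n^{-1/2}$ for large $n$.

$(ii)$ There is no function $f\ge0$ such that, for all schedules, recurrence
is equivalent to $\sum f(n,\phi_2(n))=\infty$.
\end{quote}
\end{pr}

We turn to the general test. Let $X_1,X_2,\ldots$ be independent random
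vectors in $\R^D$ with mean zero and finite variance. Let $S_k$ be their
partial sums and $\Sigma_k$ the covariance matrix of $S_k$. Assume that for
some function $\eta(L)$ tending to $0$ as $L\to\infty$,
\begin{equation}\label{UI}
\E\big[\langle\theta,X_k\rangle^2\,;\,|X_k|>L\big]\le
\eta(L)\,\E\langle\theta,X_k\rangle^2\qquad\mbox{for all }k,\theta,L .
\end{equation}
This holds if the $X_k$ are uniformly bounded. It also holds if they have
only finitely many different laws, since each covariance matrix is
nonsingular on the span of the support of its law. Assume also that
\begin{equation}\label{ND}
\mbox{the least eigenvalue of $\Sigma_k$ tends to infinity.}
\end{equation}
For visits to bounded sets, (\ref{ND}) loses nothing: the directions of
bounded variance form a subspace along which $S_k$ converges, and one may
project onto its orthogonal complement. For $0\le j\le k$ put
$$u(j,k)=\det(I+\Sigma_k-\Sigma_j)^{-1/2}.$$

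\begin{thm}\label{general}
Assume (\ref{UI}) and (\ref{ND}), and let $A$ be any set of positive
integers. Set $v_k=0$ for $k\notin A$, and
\begin{equation}\label{v}
v_k=\Big[u(0,k)-\sum_{j<k\,:\;u(j,k)\ge2u(0,k)}v_j\,u(j,k)\Big]_+
\qquad(k\in A).
\end{equation}
The probability that some bounded set contains $S_k$ for infinitely many
$k\in A$ is $1$ if $\sum v_k=\infty$, and $0$ otherwise.
\end{thm}

\noindent{\bf Remark:} Uniform integrability of $|X_k|^2$ cannot replace
(\ref{UI}). In $\Z^3$, let $X_k$ be a nearest-neighbor step with probability
$k^{-1/2}$, and let $X_k'$ be $k$ times such a step with probability
$k^{-5/2}$, both being zero otherwise. The covariances agree, but the first
walk escapes to infinity and the second is eventually constant.
\medskip

For lattice walks the theorem also decides returns to the origin itself. Let
$G$ be the subgroup of $\Z^D$ generated by the differences $x-y$ for which
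\begin{equation}\label{G}
\sum_k\min\{\P[X_k=x],\P[X_k=y]\}=\infty .
\end{equation}
Let $m_k$ be a most likely value of $X_k$, and let $s_k=m_1+\cdots+m_k$.

\begin{cor}\label{lattice}
Suppose the $X_k$ take values in $\Z^D$, satisfy (\ref{ND}), and either are
uniformly bounded or have finitely many different laws. Almost surely,
$S_k-s_k$ eventually stays in one (random) coset $\xi$ of $G$, and $S_k=0$
infinitely often if and only if the series $\sum v_k$ for
$A=\{k:-s_k\in\xi\}$ diverges.
\end{cor}

\section{Proofs}

The letters $c$ and $C$ denote positive constants that may depend on the step
distributions, and $\asymp$ means equality up to such constants. We start
with an estimate for returns to a ball, proved by the usual smoothing method
(cf.\ Esseen (1968)).

\begin{lem}\label{ball}
Assume (\ref{UI}). There is an $R_0$ such that for each $R\ge R_0$,
$$\P[\,|S_k-S_j|\le R\,]\asymp u(j,k)\qquad(0\le j\le k),$$
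with constants depending on $R$ but not on $j$ or $k$.
\end{lem}

\noindent{\sc Proof:} Write $Q_t(\theta)=\E\langle\theta,X_t\rangle^2$.
Taking $\eta(L)\le1/2$ in (\ref{UI}) shows that $Q_t(\theta)\le C|\theta|^2$.
By Taylor's formula and (\ref{UI}), for every $L$,
$$\big|\E e^{{\rm i}\langle\theta,X_t\rangle}-1+Q_t(\theta)/2\big|
\le(L|\theta|+\eta(L))\,Q_t(\theta).$$
Put $\epsilon=2^{-D}/6$, $Y=S_k-S_j$ and $Q=Q_{j+1}+\cdots+Q_k$. Taking
logarithms and summing, we find $\delta>0$, independent of $j$ and $k$, such
that on $[-\delta,\delta]^D$ the characteristic function of $Y$ is
$\chi=e^{-Q/2+z}$ with $|z|\le\epsilon Q$. On this cube,
\begin{equation}\label{chi}
|\chi|\le e^{-Q/8},\qquad
|\chi-e^{-Q/2}|\le\epsilon Qe^{-Q/4}\le3\epsilon e^{-Q/8}.
\end{equation}
Let $g(\theta)=\prod_{t=1}^D(1-|\theta_t|/\delta)_+$. Its Fourier transform
is $f(x)=\prod_t 2(1-\cos\delta x_t)/(\delta x_t^2)\ge0$. Set
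$V=\int ge^{-Q/2}$. Diagonalizing $Q$, and using
$\int_{-a}^ae^{-\lambda t^2/2}dt\asymp(1+\lambda)^{-1/2}$ for fixed $a$,
gives $V\asymp u(j,k)$. Since $g(2\theta)\le g(\theta)$, scaling gives
$\int ge^{-Q/8}\le2^DV$. Hence (\ref{chi}) implies
$$\sup_x\E f(Y-x)\le2^DV,\qquad \E f(Y)\ge V/2 .$$
As $f$ is bounded below near $0$, the first inequality shows that $Y$ lies in
any given unit cube with probability at most $CV$. This is the upper bound.
It also gives $\E[f(Y);|Y|>R_0]\le V/4$ for a large fixed $R_0$, because
$f(x)\le C\prod(1+x_t^2)^{-1}$. Therefore
$\P[|Y|\le R_0]\ge V/(4f(0))$. \Cox

A {\em kernel} will be a symmetric function $K\ge0$ of two positive integers;
we specify $K(j,k)$ only for $j\le k$. For finitely supported measures
$\mu,\nu\ge0$, write $|\mu|$ for the total mass,
$\En_K(\mu,\nu)=\sum_{j,k}K(j,k)\mu_j\nu_k$ and $\En_K(\mu)=\En_K(\mu,\mu)$.
If $K$ is positive on the diagonal, let $\cp_K(A)$ be the supremum of
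$|\mu|^2/\En_K(\mu)$ over nonzero $\mu$ on $A$, with $\cp_K(\emptyset)=0$.
Call $A$ {\em thick} for $K$ if $\inf_n\cp_K(A\cap[n,\infty))>0$, and
{\em thin} otherwise. Comparable kernels have the same thick sets. We use
three elementary facts.

First, capacity is countably subadditive: for a partition $A=\bigcup A_r$,
$$\En_K(\mu)\ge\sum_r\frac{\mu(A_r)^2}{\cp_K(A_r)}\ge
\frac{|\mu|^2}{\sum_r\cp_K(A_r)} .$$
So a union of two thin sets is thin, as is a union of finite sets with
summable capacities. Also $\cp_K(A)$ is at most $\sum_{k\in A}1/K(k,k)$ and
at most $1/\inf_{A\times A}K$.

Second, suppose that weights $x_k\ge0$ on $A$ have infinite sum, and that
their restriction $\mu$ to each initial segment satisfies
\begin{equation}\label{test}
\En_K(\mu)\le C(|\mu|+|\mu|^2).
\end{equation}
Then $A$ is thick, as one sees by restricting the weights to $[n,n']$ with
$n'$ large. Note that (\ref{test}) holds if
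$\sum_{j\le k}x_jK(j,k)\le C(1+\sum_{j\le k}x_j)$ for all $k\in A$.

Third, if $\mu$ is supported on an interval of $2^r$ integers, then
\begin{equation}\label{log}
\sum_{j,k}\frac{\mu_j\mu_k}{|k-j|+1}\ge\frac{r+1}{2^{r+1}}\,|\mu|^2 .
\end{equation}
Indeed, cutting the interval into pieces of length $2^t$ shows that the pairs
with $|k-j|<2^t$ carry mass at least $2^{t-r}|\mu|^2$. Multiply by $2^{-t}$
and sum over $0\le t\le r$.

The next lemma adapts Theorem 2.2 of Benjamini, Pemantle and Peres (1995).
Working with balls avoids all arithmetic restrictions.

\begin{lem}\label{hit}
Assume (\ref{UI}), and let $K(j,k)=u(j,k)/u(0,k)$. The probability in
Theorem~\ref{general} is $1$ if $A$ is thick for $K$, and $0$ otherwise.
\end{lem}

\noindent{\sc Proof:} Fix $R\ge R_0$ and a finite set of times $B$. We claim
that
\begin{equation}\label{hitcap}
\P[\,|S_k|\le R\mbox{ for some }k\in B\,]\asymp\cp_K(B),
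\end{equation}
uniformly in $B$. For a measure $\mu$ on $B$ let
$Z=\sum_k\mu_k\one_{\{|S_k|\le R\}}/u(0,k)$. Visits at times $j\le k$ force
$|S_k-S_j|\le2R$, so Lemma~\ref{ball} gives $\E Z\ge c|\mu|$ and
$\E Z^2\le C\En_K(\mu)$. The lower bound follows from
$\P[Z>0]\ge(\E Z)^2/\E Z^2$.

Conversely, let $\nu_j$ be the probability that $j$ is the first time in $B$
with $|S_j|\le R$. For each $k$,
$$\sum_{j\le k}\nu_j\,\P[|S_k-S_j|\le R]\le\P[|S_k|\le2R],$$
whence $\sum_{j\le k}\nu_jK(j,k)\le C$. Thus $\En_K(\nu)\le2C|\nu|$ and
$|\nu|\le2C\,\cp_K(B)$, proving (\ref{hitcap}).

By monotone limits, the ball is visited at infinitely many times in $A$ with
positive probability exactly when $A$ is thick. The union of these events
over $R$ is a tail event for $\{X_k\}$, so Kolmogorov's zero-one law finishes
the proof. \Cox

Call a kernel {\em monotone} if $K(j,k)\le K(j',k')$ whenever
$j\le j'\le k'\le k$. This property lets us solve the variational problem in
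one pass from left to right.

\begin{lem}\label{series}
Let $K$ be positive on the diagonal and comparable to a monotone kernel. Let
$W$ be a monotone kernel with values in $\{0,1\}$ such that $W(j,j)=1$ and
$W(j,k)=0$ for all $k$ sufficiently large, depending on $j$. Suppose $K$ is
bounded on $\{W=0\}$. Set $v_k=0$ for $k\notin A$, and
$$v_k=\frac1{K(k,k)}\Big[1-\sum_{j<k}v_jK(j,k)W(j,k)\Big]_+\qquad(k\in A).$$
Then $A$ is thick for $K$ if and only if $\sum v_k=\infty$.
\end{lem}

\noindent{\sc Proof:} Let $K'$ be the pointwise product $KW$, which is again
comparable to a monotone kernel. For $k\in A$, the sum
$\sum_{j\le k}v_jK'(j,k)$ is at least $1$, and equals $1$ if $v_k>0$. So the
restriction $\nu$ of $v$ to $[1,n]$ has $\En_{K'}(\nu)\le2|\nu|$, which gives
$\cp_{K'}(A\cap[1,n])\ge|\nu|/2$. Moreover, every probability measure $\mu$
on $A\cap[1,n]$ satisfies
$$1\le\En_{K'}(\mu,\nu)^2\le C\,\En_{K'}(\mu)\,\En_{K'}(\nu)
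\le2C\,\En_{K'}(\mu)\,|\nu| .$$
The middle inequality is Lemma~\ref{CS}, proved at the end of this section.
Hence $\cp_{K'}(A)\asymp\sum v_k$.

If $\cp_{K'}(A)=\infty$, the same holds for each $A\cap[n,\infty)$. Since
$K\le K'+C$, these sets have $K$-capacity at least $1/C$, so $A$ is thick.
If $A$ is thick, choose probability measures $\mu^1,\mu^2,\ldots$ on $A$ with
$K$-energy at most $C$, each so far to the right of its predecessors that $W$
vanishes between their supports. The sum of the first $t$ shows that
$\cp_{K'}(A)\ge t/C$ for every $t$. \Cox

\noindent{\sc Proof of Theorem~\ref{general}:} The kernel $K$ of
Lemma~\ref{hit} is clearly nondecreasing in $j$ for $j\le k$. The identity
$$K(j,k)^2=\det\Big(I+\Sigma_j^{1/2}(I+\Sigma_k-\Sigma_j)^{-1}
\Sigma_j^{1/2}\Big)$$
shows that it is nonincreasing in $k$, and by (\ref{ND}) it tends to $1$ as
$k\to\infty$. Apply Lemma~\ref{series}, taking $W(j,k)=1$ when $j=k$ or
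$K(j,k)\ge2$. Its recursion is then (\ref{v}), and Lemma~\ref{hit} gives the
result. \Cox

\noindent{\sc Proof of Corollary~\ref{lattice}:} We have
$\sum_k\P[X_k\notin m_k+G]<\infty$. With finitely many laws this holds
because a law used infinitely often is supported on one coset of $G$. With
bounded steps, $\P[X_k=x]$ equals the minimum in (\ref{G}) when $y=m_k$, and
there are only finitely many pairs $x,y$ to consider. By the Borel-Cantelli
lemma, $\xi$ exists.

Let $E_z$ be the event that $S_k=z$ infinitely often, and let $x\ne y$
satisfy (\ref{G}). We use the coupling of Mineka (1973) for two copies of the
increments after time $j$. At time $k$, with probability twice the minimum in
(\ref{G}), the copies choose independently and uniformly from $\{x,y\}$;
otherwise they take the same step. The difference of their sums is a delayed
simple random walk on the multiples of $x-y$ that moves infinitely often, so
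it reaches $x-y$. From then on, let the steps agree. This shows that $E_z$
and $E_{z+x-y}$ have the same conditional probability given $X_1,\ldots,X_j$.
Letting $j\to\infty$, we conclude that $E_z=E_0$ almost surely for all
$z\in G$.

Now fix one of the countably many cosets $\gamma$, and let
$A=\{k:-s_k\in\gamma\}$. On $\{\xi=\gamma\}$, for large $k$, we have
$S_k\in G$ if and only if $k\in A$. On this event, therefore,
$\bigcup_{z\in G}E_z$ occurs exactly when some bounded set is visited at
infinitely many times in $A$. Apply Theorem~\ref{general}. \Cox

\noindent{\sc Proof of Theorem~\ref{main}:} Let $N(k)=\#\{n:a_n\le k\}$, so
that $N=n$ on $J_n=[a_n,a_{n+1})$. Let $\Gamma$ be the group generated by
differences of points in the support of $F_D$, and let $\Gamma',\Gamma''$ be
its projections to the first $d$ and last $D-d$ coordinates. Both step laws
occur infinitely often, so
$G=\Gamma+(\Gamma'\times\{0\})=\Gamma'\times\Gamma''$. Every step lies in
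$m_k+G$. Thus $\xi=G$, and the set of times in Corollary~\ref{lattice} is
$$T=\{k:\ p\mbox{ divides }k,\ \ q\mbox{ divides }N(k)\}.$$
It meets $J_n$ exactly when $n\in\Ad$.

As a quadratic form, $I+\Sigma_k-\Sigma_j$ is comparable to the diagonal
matrix with $d$ entries $k-j+1$ and $D-d$ entries $N(k)-N(j)+1$. Consequently
\begin{equation}\label{K}
K(j,k)\asymp M(j,k)^{d/2}\,M(N(j),N(k))^\beta,\qquad\mbox{where }
M(j,k)=\frac{k+1}{k-j+1}.
\end{equation}
The kernel $M$ is monotone and at least $1$. By Lemma~\ref{hit},
Theorem~\ref{general} and Corollary~\ref{lattice}, the walk is recurrent if
$T$ is thick for $K$, and transient otherwise.

Define a kernel $\kappa$ by $\kappa(n,n)=n^\beta/\phi_d(n)$ and, for $i<n$,
$$\kappa(i,n)=\Big(\frac n{n-i}\Big)^\beta\quad(d=2),\qquad
\kappa(i,n)=\Big(\frac n{n-i}\Big)^\beta\sqrt{\frac{a_{n+1}}{a_{n+1}-a_i}}
\quad(d=1).$$
Write $H=M^\beta$. For $d=2$, $\kappa$ is comparable to $H$ with its diagonal
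entries divided by $\phi_2(n)\le1$. For $d=1$ it is comparable to
$H(i,n)M(a_i,a_{n+1}-1)^{1/2}$. Both kernels are monotone. Let $W(i,n)$ be
the indicator of $\{i>n/2\}$ if $d=2$, and of
$\{i>n/2\mbox{ or }a_i>a_{n+1}/2\}$ if $d=1$. Lemma~\ref{series} applies, and
its recursion is (\ref{w2}) or (\ref{w1}). It remains to prove that
\begin{equation}\label{reduce}
T\mbox{ is thick for }K\quad\Longleftrightarrow\quad
\Ad\mbox{ is thick for }\kappa .
\end{equation}
We will use the fact that, on an interval containing a multiple of $p$, the
uniform distribution on those multiples is at most $2p$ times the uniform
distribution on the whole interval.

{\em The case $d=1$.} If $j\in J_i$, $k\in J_n$ and $j\le k$, then
$M(j,k)\ge M(a_i,a_{n+1}-1)$, so $K(j,k)\ge c\kappa(i,n)$. Thus for any
measure $\mu$ on $T\cap[a_1,\infty)$, the measure $x_n=\mu(J_n)$ on $\Ad$ has
$\En_\kappa(x)\le C\En_K(\mu)$.

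Conversely, given $x$ on $\Ad$, form $\mu$ by spreading each $x_n$ uniformly
over $T\cap J_n$. The average of $(|k-j|+1)^{-1/2}$ over $J_i\times J_n$ is
at most $4|J_i|^{-1/2}$ and at most $4|J_n|^{-1/2}$; for $i<n$ it is also at
most $(a_n-a_{i+1}+1)^{-1/2}$. It is therefore at most
$C(a_{n+1}-a_i)^{-1/2}$. This gives $\En_K(\mu)\le C\En_\kappa(x)$ and proves
(\ref{reduce}).

{\em The case $d=2$.} Call the block $\Delta_r=[2^r,2^{r+1})$ {\em quiet} if
$N(2^{r+1})=N(2^r)$, and {\em active} otherwise. Call $n$ {\em long} if
$a_{n+1}\ge8a_n$, and {\em short} otherwise. The following pruning step is
modelled on Lemma 3.3 of Benjamini, Pemantle and Peres (1996), and uses
capacity versions of the two bounds found there.

\begin{lem}\label{prune}
Let $d=2$. The union of the active blocks is thin for $K$, and the set of
short indices is thin for $\kappa$.
\end{lem}

\noindent{\sc Proof:} Put $N_r=N(2^r)+1$ and $\delta_r=1-N_r/N_{r+1}$, and
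recall that $\beta\ge1/2$. Summing $1/K(k,k)$ gives
$\cp_K(\Delta_r)\le CN_r^{-1/2}$. On an active block,
$M(N(j),N(k))\ge1/(2\delta_r)$, so (\ref{log}) gives
$\cp_K(\Delta_r)\le C\delta_r^{1/2}/(r+1)$. Take the geometric mean of the
two bounds with weights $1/4$ and $3/4$, and apply Young's inequality:
$$\cp_K(\Delta_r)\le C(r+1)^{-3/4}\big(\delta_rN_r^{-1/3}\big)^{3/8}
\le C\big((r+1)^{-6/5}+\delta_rN_r^{-1/3}\big).$$
This is summable, because
$\delta_rN_r^{-1/3}\le3(N_r^{-1/3}-N_{r+1}^{-1/3})$.

For $r\ge1$, the sum of $\phi_2(n)$ over short $n$ with $a_n\in\Delta_r$ is
at most $4/r$, since their intervals $J_n$ are disjoint subsets of
$[2^r,2^{r+4})$. In the $t$th of the blocks $\Delta_1,\Delta_2,\ldots$ that
meets the schedule, we have $r\ge t$ and $n\ge t$. Hence the sum of
$1/\kappa(n,n)$ over short $n\ge2$ is at most $\sum_t4t^{-3/2}$. \Cox

\noindent{\sc Proof of Theorem~\ref{main}} (concluded): Only large $n$
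matter. The quiet blocks on which $N=n$ are indexed by
$$R_n=\{r:\log_2a_n\le r<\log_2a_{n+1}-1\}.$$
Let $\sigma_n=\sum_{r\in R_n}1/(r+1)$, and let $\lambda_n$ be the integral of
$dt/t$ over $[\log_2a_n,\log_2a_{n+1}]$, so that
$\phi_2(n)=1-e^{-\lambda_n}$. This interval contains the intervals $[r,r+1]$,
$r\in R_n$. For long $n$ it is covered by the intervals $[r-1,r+2]$,
$r\in R_n$. Thus $\sigma_n\le\lambda_n$ always, and $\lambda_n\le9\sigma_n$
for long $n$. It follows that
\begin{equation}\label{sigma}
\frac1{\phi_2(n)}\le1+\frac1{\sigma_n},\qquad\mbox{and}\qquad
\frac1{\sigma_n}\le\frac9{\phi_2(n)}\quad\mbox{for long }n .
\end{equation}

Let $\mu$ be a measure on large times in $T$ that lie in quiet blocks, and
put $x_n=\mu(J_n)$. Since $M\ge1$, we have $\En_K(\mu)\ge c\En_H(x)$. Keeping
only pairs in the same block, and using (\ref{log}) and the Cauchy-Schwarz
inequality, we also have
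$$\En_K(\mu)\ge c\sum_nn^\beta\sum_{r\in R_n}(r+1)\mu(\Delta_r)^2
\ge c\sum_{n:\,x_n>0}\frac{n^\beta x_n^2}{\sigma_n}.$$
Adding the two bounds and using (\ref{sigma}) gives
$\En_\kappa(x)\le C\En_K(\mu)$.

Conversely, let $x$ be a measure on large, long, admissible indices. Form
$\mu$ by spreading mass $x_n/((r+1)\sigma_n)$ uniformly over $T\cap\Delta_r$
for each $r\in R_n$. Then $\mu(J_n)=x_n$. The average of $M$ over
$\Delta_r\times\Delta_r$ is $O(r+1)$. Its average over two different blocks
is $O(1)$: for adjacent blocks use $\sum_{a,b\le L}1/(a+b)=O(L)$, and for the
others use $M\le2$. Hence
$$\En_K(\mu)\le C\En_H(x)+C\sum_{n:\,x_n>0}\frac{n^\beta x_n^2}{\sigma_n}
\le C\En_\kappa(x).$$
With Lemma~\ref{prune}, these two comparisons prove (\ref{reduce}). \Cox

\noindent{\sc Proof of Corollary~\ref{explicit}:} Part $(i)$ holds because
$w_n\le n^{-\beta}\phi_d(n)$. For $(ii)$, let
$\psi_n=\min\{\phi_d(n),1/\ell(n)\}$ on $\Ad$ and $\psi_n=0$ elsewhere. When
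$d=1$, also replace by zero every $\psi_n$ smaller than $n^{-1/2}$; this
removes only a convergent series. The weights $x_n=n^{-\beta}\psi_n$ have
infinite sum, and we verify (\ref{test}) for $\kappa$. We have
$x_n\kappa(n,n)\le1$, and splitting at $i=n/2$ gives
\begin{equation}\label{pot}
\sum_{i<n}x_i\Big(\frac n{n-i}\Big)^\beta\le2\sum_{i<n}x_i+
\frac C{\ell(n)}\sum_{s<n}s^{-\beta}\le2\sum_{i<n}x_i+C .
\end{equation}
This settles the cases with $d=2$.

For $(d,D)=(1,3)$, put $\Phi(i,n)=\sum_{t=i}^n\psi_t^2$. Then
$a_i/a_{n+1}=\prod_{t=i}^n(1-\phi_1(t)^2)\le e^{-\Phi(i,n)}$, so the square
root in $\kappa(i,n)$ is at most $2\max\{1,\Phi(i,n)^{-1/2}\}$. In view of
(\ref{pot}), it suffices to show that the terms
$$x_ix_n\,\frac n{n-i}\,\Phi(i,n)^{-1/2}
\qquad(i<n\le m,\ \ x_ix_n>0,\ \ \Phi(i,n)<1)$$
have sum at most $C\sum_{n\le m}x_n$.

Since $x_i\Phi(i,n)^{-1/2}\le1/i\le\psi_i^2$, and since $\Phi(i,n)<1$, the
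terms with a given $n$ and $i\le n/2$ total at most $2x_n$.

If $i>n/2$, assign the term to an endpoint $e\in\{i,n\}$ at which $\psi$ is
largest, and write the other endpoint as $e\pm s$. Fix $e$ and the sign. Let
$b_s=(\psi_{e\pm s}/\psi_e)^2$ if this is defined and at most $1$, and let
$b_s=0$ otherwise. Put $B_s=1+b_1+\cdots+b_s$. Then $B_s\le2s$ and
$\Phi(i,n)\ge\psi_e^2B_s$, so the term is at most $2x_e$ times
$$\frac1s\sqrt{\frac{b_s}{B_s}}\le s^{-3/2}+s^{-1/2}\frac{b_s}{B_s}
\le s^{-3/2}+\sqrt2\,b_sB_s^{-3/2}.$$
As $\sum_sb_sB_s^{-3/2}\le\int_1^\infty t^{-3/2}dt$, the terms assigned to
$e$ total at most $Cx_e$. \Cox

\noindent{\sc Proof of Proposition~\ref{limits}:} We use schedules
$a_n=2^{e_n}$, for which $\phi_2(n)=1-e_n/e_{n+1}$ and all large $n$ are
admissible. The indices with $\phi_2(n)\le1/n$ form a thin set for $\kappa$,
since $1/\kappa(n,n)$ is summable over them.

$(i)$ Choose integers $n_t\ge t^6$ with $n_{t+1}>2n_t$ and $h(n)\ge2t^3$ for
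$n\ge n_t$. Let $U_t=[n_t,(1+t^{-3})n_t]$. Starting from $e_1=1$, put
$e_{n+1}=e_n+\lceil t^3n^{-1/2}e_n\rceil$ for $n\in U_t$, and $e_{n+1}=e_n+1$
for all other $n$. On $U_t$, $\phi_2(n)$ is within a factor $2$ of
$t^3n^{-1/2}$; elsewhere it is at most $1/n$. Each $U_t$ contributes at least
$1/4$ to $\sum n^{-1/2}\phi_2(n)$. But $\kappa\ge t^{3/2}$ on
$U_t\times U_t$, so the capacities of the $U_t$ are summable and the walk is
transient.

$(ii)$ For a set $U$ of positive integers let $e_n=n\,2^{|U\cap[1,n)|}$. Then
$\phi_2(n)$ equals $(n+2)/(2n+2)$ on $U$ and $1/(n+1)$ off $U$. Suppose $f$
exists. The choice $U=\emptyset$ is transient, so
$\sum f(n,1/(n+1))<\infty$. Hence $U$ gives a recurrent walk exactly when it
has infinite total weight, where $n$ has weight $f(n,(n+2)/(2n+2))$.

Let $t_r=2^{\lfloor r/4\rfloor}$ and $L_r=2^r/t_r$. Cut each $\Delta_r$ into
$t_r$ intervals of length $L_r$, and put a heaviest one into $U'$. Cut each
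$\Delta_r$ into its $t_r$ residue classes modulo $t_r$, and put a lightest
one into $U''$. The weight of $U'$ is at least that of $U''$. However,
$\cp_\kappa(U'\cap\Delta_r)\le t_r^{-1/2}$, so $U'$ gives a transient walk.
For the schedule given by $U''$, the uniform probability measure on
$U''\cap\Delta_r$ has energy at most
$$\frac C{L_r}\Big(2^{r/2}+\sum_{s<L_r}\sqrt{L_r/s}\Big)=O(1).$$
So $U''$ gives a recurrent walk, a contradiction. \Cox

Finally we prove the inequality used in Lemma~\ref{series}. A monotone kernel
need not be positive definite, but on nonnegative measures it behaves almost
as if it were. The comparison of an energy with sums of squares over
partitions is in the spirit of Pemantle and Peres (1995).

\begin{lem}\label{CS}
If $K$ is monotone, then
$\En_K(\mu,\nu)\le3\,\En_K(\mu)^{1/2}\En_K(\nu)^{1/2}$ for all finitely
supported $\mu,\nu\ge0$.
\end{lem}

\noindent{\sc Proof:} Write $K=\int_0^\infty\one_{\{K>t\}}dt$. By the
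Cauchy-Schwarz inequality in $t$, we may assume that $K$ takes only the
values $0$ and $1$. If $K(k,k)=0$ then $K(k,\cdot)=0$, so such points may be
discarded. Divide the remaining points of the two supports into consecutive
groups: $P_r$ starts at the first unused point $k_r$ and contains all
$k\ge k_r$ with $K(k_r,k)=1$. By monotonicity $K=1$ on $P_r\times P_r$. If
$s\ge r+2$, then $K\le K(k_{r+1},k_{r+2})=0$ on $P_r\times P_s$. Therefore
$$\En_K(\mu,\nu)\le\sum_{|r-s|\le1}\mu(P_r)\nu(P_s)
\le3\Big(\sum_r\mu(P_r)^2\Big)^{1/2}\Big(\sum_r\nu(P_r)^2\Big)^{1/2},$$
and the last two sums are at most $\En_K(\mu)$ and $\En_K(\nu)$. \Cox

\section{The density of two-dimensional steps that forces recurrence in the
plane}

Benjamini, Pemantle and Peres (1996, Proposition 4.1) found that a $\Z^1$ in
$\Z^2$ walk can be transient when its two kinds of steps come in long blocks.
This cannot happen if the two-dimensional steps are dense enough, and block
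schedules of their kind show that the following condition is optimal.

\begin{thm}\label{plane}
Consider $\Z^1$ in $\Z^2$ walks with a fixed $F_2$ for which $p=q=1$.
\begin{quote}
$(i)$ If $\sum_{n\ge2}1/(\sqrt{na_n}\,\log n)=\infty$, the walk is recurrent.

$(ii)$ Let $h\ge1$ be nondecreasing. All schedules with $a_n=O(nh(n))$ are
recurrent if and only if
$$\sum_{n\ge2}\frac1{n\log n\,\sqrt{h(n)}}=\infty .$$
\end{quote}
\end{thm}
In particular, the bound $a_n=O(n(\log\log n)^\gamma)$ forces recurrence
exactly when $\gamma\le2$.
\medskip

\noindent{\sc Proof:} Here $T$ contains every positive integer, and
(\ref{K}) holds with both exponents equal to $1/2$.

$(i)$ Give the time $a_n$ the weight $x_n=1/(\sqrt{na_n}\,\log(n+1))$. Since
$M(j,k)=1+j/(k-j+1)$ and $a_n-a_i\ge n-i$, for $i\le n$ we have
$$x_iK(a_i,a_n)\le\frac C{\log(i+1)}
\Big(\frac1{a_i}+\frac1{n-i+1}\Big)^{1/2}
\Big(\frac1i+\frac1{n-i+1}\Big)^{1/2}.$$
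If $i>n/2$, then $a_i\ge i\ge n-i+1$, and the right side is at most
$C/((n-i+1)\log(n+1))$. If $i\le n/2$, it is at most $C(x_i+1/\sqrt{in})$.
Summing gives $\sum_{i\le n}x_iK(a_i,a_n)\le C(1+\sum_{i\le n}x_i)$. By
(\ref{test}), the set $\{a_n\}$ is thick, and hence so is $T$.

$(ii)$ If the series diverges, apply $(i)$. If it converges, put
$$a_n=n+\lceil2^rh(2^r)\rceil\qquad(2^r\le n<2^{r+1}).$$
This is a schedule with $a_n\le3nh(n)$. Its $r$th run of two-dimensional
steps is an interval of $2^r$ times, on which
$K(j,k)\ge c\,2^r\sqrt{h(2^r)}/(|k-j|+1)$. By (\ref{log}), the run has
capacity at most $C/((r+1)\sqrt{h(2^r)})$, which is summable by Cauchy
condensation. Between this run and the next, $N$ is constant and
$K\ge c\,2^{r/2}$, so that gap has capacity at most $C2^{-r/2}$. Thus $T$ is
thin and the walk is transient. \Cox

\noindent{\bf Remark:} The periods cannot be ignored, either here or in
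Theorem~\ref{main}. Take $a_{2m}=4m+1$ and $a_{2m+1}=4m+2$. With
nearest-neighbor steps the walk is recurrent by $(i)$. With $F_2$ uniform on
$\{-1,1\}^2$ we have $p=q=2$, no index is admissible, and the walk never
returns to the origin.

\end{document}
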